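\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{A Short Proof of the Head and Tail Theorem for Adequate Links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Armond's theorem that the first $N$ coefficients of the $N$-th colored Jones polynomial of an $A$-adequate link are stable. Splitting a Kauffman state sum into three independent parts reduces the theorem to the case of the unknot.
\end{abstract}

\maketitle

\section{Introduction}

Let $J_{L,N}(q)$ be the colored Jones polynomial of a link $L$, normalized to be $1$ on the unknot and indexed so that $N=2$ gives the Jones polynomial. Dasbach and Lin \cite{dl} proved that, for an alternating knot, the first three and the last three coefficients stabilize as $N$ grows. They conjectured the same for the later coefficients.

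\begin{definition}
Divide each of two nonzero Laurent series $P_1$ and $P_2$ by a signed power of $q$, so that it becomes a power series with positive constant term. We write $P_1\doteq_N P_2$ if the results are congruent modulo $q^N$.

A series $T_L$ with $T_L\doteq_N J_{L,N}$ for every $N$ is called the \emph{tail} of $L$. The \emph{head} of $L$ is the tail of its mirror image.
\end{definition}

For example, for one of the two trefoils the polynomials with $N=2$ and $N=3$ are, up to signed powers of $q$,
$$1-q-q^3\qquad\text{and}\qquad 1-q-q^2+q^3-q^4+q^6+q^9 .$$
They agree modulo $q^2$ but not modulo $q^3$, so the range of agreement in the following two theorems of Armond \cite{a} is the best possible.

\begin{theorem}
\label{thmalt}
Every alternating link $L$ satisfies $J_{L,N}\doteq_N J_{L,N+1}$ for all $N\ge2$. In particular $L$ has both a head and a tail.
\end{theorem}

\begin{theorem}
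\label{thmad}
Every $A$-adequate link $L$ satisfies $J_{L,N}\doteq_N J_{L,N+1}$ for all $N\ge2$.
\end{theorem}

An alternating link and its mirror image are both $A$-adequate, so it is enough to prove Theorem \ref{thmad}.

Armond's proof has two stages. The first, which builds on his work with Dasbach \cite{ad}, uses fusion and the formulas for theta graphs and twist coefficients to replace the crossings by Jones--Wenzl idempotents. The second pulls one circle at a time out of these idempotents by iterating Wenzl's recursion, and needs an additional construction when the diagram is not alternating. Garoufalidis and L\^e \cite{gl} treated alternating links independently with the $R$-matrix, obtaining higher order stability as well. Hajij \cite{h} gave another proof for alternating links, which relies on Armond's second stage. Rozansky \cite{r2} categorified Theorem \ref{thmad} using recurrence relations for categorified idempotents, and Willis \cite{w} lifted his argument to Khovanov spectra.

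The proof below uses no recoupling formula and no recursion for the idempotents, and it treats all $A$-adequate diagrams alike. The idea is the following. Take $m$ parallel copies of a circle of the all-$A$ state. There are $m+1$ gaps between and beside them, and a Kauffman state pays a factor of $q$ for each gap that it bridges. Modulo $q^{m+1}$ we may therefore assume that some gap is empty. Cutting along the first and the last empty gap leaves an inner and an outer part that do not depend on $m$, and between them a colored unknot, whose stability is evident.

This splitting is the new ingredient. We keep Armond's two stages, and the statement of Lemma \ref{mainlemma} is essentially that of \cite{ad,a}, although its proof is different. The counting of circles in Lemma \ref{path} goes back to Kauffman \cite{k} and to Lickorish and Thistlethwaite \cite{lt}. Approximating the idempotent by torus braids, and pulling a turnback through such a braid, are techniques from Rozansky \cite{r1} that are also used in \cite{w}. What we need of them is proved in Lemma \ref{hook}.

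\subsection{Plan of paper}
Section \ref{background} fixes notation and proves two elementary lemmas. Section \ref{main} replaces the crossings of a diagram by idempotents. Section \ref{proof} contains the splitting argument and completes the proof.

\section{Background}
\label{background}

\subsection{Alternating and Adequate}
The Kauffman bracket expands a crossing as $A$ times its $A$-smoothing plus $A^{-1}$ times its $B$-smoothing. It assigns the factor $\delta=-A^2-A^{-2}$ to a circle and the value $1$ to the empty diagram. Throughout, $q=A^{-4}$, so that $\delta=-A^2(1+q)$.

Giving the $A$-smoothing to every crossing of a diagram $D$ produces its \emph{state circles}. The diagram is \emph{$A$-adequate} if at each crossing the two arcs of this smoothing belong to different state circles. A link is $A$-adequate if it has such a diagram. Reduced alternating diagrams are $A$-adequate \cite[Proposition 5.3]{lic}.

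\subsection{Skein Theory}
Our scalars are Laurent series in $A^{-1}$ over $\mathbb{Q}$, and limits are taken in the $A^{-1}$-adic topology. The Temperley--Lieb algebra $TL_m$ has the crossingless matchings as a basis. It is generated by the hooks $h_1,\dots,h_{m-1}$, where $h_i$ is a cup and a cap on strands $i$ and $i+1$. We write $\otimes$ for placing diagrams side by side. The braid generator whose $A$-smoothing is the identity is $\sigma_i=A+A^{-1}h_i$. Put
$$u_i=A^{-2}h_i,\qquad t_i=A^{-1}\sigma_i=1+u_i,\qquad w_m=t_1t_2\cdots t_{m-1},$$
with $w_0$ and $w_1$ the identity. We write $w$ for $w_m$ when the number of strands is clear. A \emph{word} is a formal product of \emph{letters} $u_i$. The relations $h_i^2=\delta h_i$ and $h_ih_{i+1}h_i=h_i$ become $u_i^2=-(1+q)u_i$ and $u_iu_{i+1}u_i=qu_i$. Hence
\begin{equation}
\label{rel}
t_iu_i=-q\,u_i,\qquad\qquad t_it_{i+1}u_i=u_{i+1}u_i .
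\end{equation}

We use the following standard facts about the Jones--Wenzl idempotent $f^{(m)}\in TL_m$ \cite[Chapter 13]{lic}. It is the unique element such that $u_if^{(m)}=f^{(m)}u_i=0$ for all $i$ and $1-f^{(m)}$ is a linear combination of nonempty words. In particular it absorbs each $t_i$ and any smaller idempotent. Its closure in the plane has bracket
$$\Delta_m=(-A^2)^m(1+q+\dots+q^m).$$
Let $\tilde J_{n,L}$ be the bracket of the $n$-parallel of a diagram of $L$, with $f^{(n)}$ inserted in each component. Up to a signed power of $A$,
\begin{equation}
\label{defJ}
J_{L,n+1}=\tilde J_{n,L}/\Delta_n .
\end{equation}

\begin{lemma}
\label{hook}
The following hold in $TL_m$.
\begin{enumerate}
\item[(a)] For $1\le i<m$, the element $w^{m-i}u_i$ is $q$ times an integer combination of words, each of which contains all the letters $u_i,u_{i+1},\dots,u_{m-1}$.
\item[(b)] $w^p\to f^{(m)}$ as $p\to\infty$.
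\end{enumerate}
\end{lemma}

\begin{proof}
Letters whose indices differ by at least two commute, so \eqref{rel} gives
\begin{align*}
wu_{m-1}&=-q\,(t_1\cdots t_{m-2})\,u_{m-1},\\
wu_i&=u_{i+1}\,(t_1\cdots t_{i-1})\,u_i\,(t_{i+2}\cdots t_{m-1})\qquad(i<m-1).
\end{align*}
Part (a) follows by descending induction on $i$.

Let $M$ be the $\Z[q]$-span of the nonempty words. We have $wM\subset M$, and $w^mM\subset qM$ by (a). The coordinates of elements of $M$ lie in $\Z[A^{-2}]$, because $u_i$ times a matching is $A^{-2}$ or $-(1+q)$ times a matching. Thus $w^px\to0$ for every nonempty word $x$, and so $w^p-f^{(m)}=w^p(1-f^{(m)})\to0$.
\end{proof}

\begin{definition}
A \emph{network} consists of finitely many disjoint circles in the plane and finitely many disjoint boxes. The circles cross each box in parallel strands, no two of which belong to the same circle. If a network has $s$ circles and each box is filled with an element of the appropriate Temperley--Lieb algebra, its \emph{value} is $(-A^{-2})^s$ times the resulting bracket.
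\end{definition}

The value is multilinear and continuous in the contents of the boxes, and it is multiplicative under disjoint union. A letter $u_i$ in a box is said to \emph{join} the two circles that carry strands $i$ and $i+1$ of that box.

\begin{lemma}
\label{path}
If every box of a network is filled with a word, then the value lies in $\Z[q]$. If moreover there are distinct circles $K_0,\dots,K_r$ such that each $K_{a-1}$ is joined to $K_a$ by a letter, then the value is divisible by $q^r$.
\end{lemma}

\begin{proof}
With all words empty the value is $(1+q)^s$. Insert the letters one at a time, in any order. Since we are in the plane, each insertion either merges two curves or splits one curve in two. A merge multiplies the value by $A^{-2}/\delta=-q/(1+q)$, and a split multiplies it by $A^{-2}\delta=-(1+q)$. The final value is therefore $\pm q^{\mu}(1+q)^c$, where $\mu$ counts the merges and $c$ counts the final curves. If we begin with the $r$ letters that join $K_0$ to $K_1$, then $K_1$ to $K_2$, and so on, each of them is a merge. Hence $\mu\ge r$.
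\end{proof}

By Lemma \ref{hook}(b), each Jones--Wenzl idempotent is a limit of integer combinations of words. So Lemma \ref{path} remains true, with $\Z[[q]]$ in place of $\Z[q]$, when the boxes also contain idempotents and factors $t_i$.

\section{The Main Lemma}
\label{main}

Fix an $A$-adequate diagram $D$ of $L$. Enclose each crossing in a box in which it appears as $\sigma_1$, and then give it the $A$-smoothing. We call these the \emph{crossing boxes}. Put one \emph{extra box} on each state circle. Given a family $\bn=(n_C)$ of positive integers, replace each state circle $C$ by $n_C$ parallel copies. Because $D$ is $A$-adequate, the result is a network, which we call $S(\bn)$.

Let $Z(\bn)$ be the value of $S(\bn)$ with a Jones--Wenzl idempotent filling every box, and write $Z_n$ when all $n_C$ equal $n$. Then
\begin{equation}
\label{const}
Z(\bn)\in1+q\Z[[q]].
\end{equation}
Indeed, approximate each idempotent by $w^p$ and expand into words. The term with no letters is $(1+q)^s$, and every other term is divisible by $q$ by Lemma \ref{path}.

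\begin{lemma}
\label{mainlemma}
For $n\ge1$, the polynomial $\tilde J_{n,L}$ is a signed power of $A$ times a series in $\Z[[q]]$ that is congruent to $Z_n$ modulo $q^{n+1}$.
\end{lemma}

\begin{proof}
Write $w=w_{2n}$ and $P=f^{(n)}\otimes f^{(n)}$. The braid $\sigma_1\cdots\sigma_{2n-1}$ carries the last strand across all the others. Its $n$-th power is therefore the $n$-parallel of a crossing, with a full twist added to one of the two cables. The idempotents slide along the cables and absorb the twist. Thus $Pw^n=w^nP$, and up to a power of $A$ this is the cabled crossing with an idempotent on each cable. Take all $n_C$ equal to $n$, and fill the crossing boxes with $Pw^n$ and the extra boxes with $f^{(n)}$. Every component of $L$ receives at least one idempotent, so the value is $\tilde J_{n,L}$ up to a signed power of $A$.

Now change $Pw^n$ to $f^{(2n)}$, in one crossing box at a time. The difference is
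$$Pw^n-f^{(2n)}=Pw^n\bigl(1-f^{(2n)}\bigr)=\lim_{p\to\infty}Pw^n(1-w^p),$$
and $1-w^p$ is an integer combination of nonempty words. Consider one such word $u_ix$. If $i\ne n$, then $Pw^nu_ix=w^nPu_ix=0$. If $i=n$, then by Lemma \ref{hook}(a) the element $w^nu_nx$ is $q$ times an integer combination of words containing $u_n,\dots,u_{2n-1}$. These letters join $n+1$ distinct circles in a row, so Lemma \ref{path} supplies a further factor $q^n$. Each change thus alters the value by an element of $q^{n+1}\Z[[q]]$, and the final value is $Z_n$.
\end{proof}

\section{Proof of the Main Theorem}
\label{proof}

It remains to compare $Z_n$ with $Z_{n+1}$, which we do one state circle at a time.

\begin{theorem}
\label{step}
Let $\bn'$ be obtained from $\bn$ by raising one entry $n_C$ from $m$ to $m+1$. Then $Z(\bn')\equiv Z(\bn)\pmod{q^{m+1}}$.
\end{theorem}

\begin{proof}
Fill every box of $S(\bn)$ and of $S(\bn')$ with $w^p$, on the appropriate number of strands, and call the values $Y$ and $Y'$. By Lemma \ref{hook}(b) it suffices to show that $Y\equiv Y'\pmod{q^{m+1}}$ for all large $p$. The advantage of $w^p$ is that it keeps its form when cut:
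\begin{equation}
\label{cut}
\text{deleting every factor $t_a$ from $w_b^p$ leaves }w_a^p\otimes w_{b-a}^p .
\end{equation}

Number the copies of $C$ in $S(\bn)$ as $C_1,\dots,C_m$, from the inside out. Each factor $t_i$ lies between two neighboring strands. We say that it lies in \emph{gap $g$}, for $0<g<m$, if these strands belong to $C_g$ and $C_{g+1}$. It lies in \emph{gap $0$} if they belong to $C_1$ and a circle inside $C_1$, and in \emph{gap $m$} if they belong to $C_m$ and a circle outside $C_m$.

A \emph{state} chooses one of the two terms from every factor $t_i=1+u_i$ in the network, and $Y$ is the sum of the values of the states. A gap is \emph{empty} in a state if the term $1$ is chosen from every factor in that gap. A state with no empty gap joins $m+2$ distinct circles in a row, so its value is divisible by $q^{m+1}$ by Lemma \ref{path}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1.3]
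\fill[gray!20] (2,0) rectangle (3,1.5);
\fill[gray!20] (5,0) rectangle (6,1.5);
\foreach \x in {0,...,7} {\draw[thick] (\x,0)--(\x,1.5);}
\foreach \x in {1,...,6} {\node[above] at (\x,1.5) {\small $C_{\x}$};}
\draw[dashed] (0,0.5)--(1,0.5);
\draw[dashed] (1,0.3)--(2,0.3);
\draw[dashed] (1,1.1)--(2,1.1);
\draw[dashed] (3,0.8)--(4,0.8);
\draw[dashed] (6,0.6)--(7,0.6);
\node[below] at (1,0) {\small inner};
\node[below] at (4,0) {\small middle};
\node[below] at (6.5,0) {\small outer};
\end{tikzpicture}
\caption{A schematic state with $m=6$, $j=2$ and $k=1$. Dashed segments are letters, and the first and last empty gaps are shaded.}
\label{gaps}
\end{figure}

Group the remaining states according to their first empty gap $j$ and their last empty gap $m-k$, where $j,k\ge0$ and $j+k\le m$ (Figure \ref{gaps}). Deleting the factors in these gaps separates the network into three disjoint networks, some of which may have no circles:
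\begin{itemize}
\item an \emph{inner} one, made of $C_1,\dots,C_j$ and the circles inside $C_1$;
\item a \emph{middle} one, made of the $l=m-j-k$ circles $C_{j+1},\dots,C_{m-k}$;
\item an \emph{outer} one, made of $C_{m-k+1},\dots,C_m$ and the circles outside $C_m$.
\end{itemize}
By \eqref{cut}, every box of each of them is again filled with $w^p$. Consequently the inner network is determined by $j$, the middle one by $l$, and the outer one by $k$, with no further dependence on $m$.

Let $I_j$ be the sum of the values of those states of the inner network in which none of its $j$ gaps is empty. Define $O_k$ in the same way for the outer network and its $k$ gaps. Let $B_l$ be the value of the middle network. A state in our group is an independent choice of a state counted by $I_j$, an arbitrary state of the middle network, and a state counted by $O_k$. Therefore
\begin{equation}
\label{split}
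Y\equiv\sum_{j+k\le m}I_j\,B_{m-j-k}\,O_k\pmod{q^{m+1}} .
\end{equation}

By Lemma \ref{path}, $q^j$ divides $I_j$ and $q^k$ divides $O_k$. The middle network consists of $l$ parallel circles passing together through at least one box, so as $p\to\infty$,
$$B_l\longrightarrow(-A^{-2})^l\Delta_l=1+q+\dots+q^l .$$
For large $p$ we thus have $B_l\equiv1/(1-q)\pmod{q^{l+1}}$ for all $l\le m+1$, and \eqref{split} becomes
$$Y\equiv\frac1{1-q}\sum_{j+k\le m}I_jO_k\pmod{q^{m+1}} .$$
The same argument gives this formula for $Y'$, with the same $I_j$ and $O_k$ and with $m+1$ in place of $m$. The additional terms have $j+k=m+1$ and are divisible by $q^{m+1}$. Hence $Y\equiv Y'\pmod{q^{m+1}}$.
\end{proof}

The separation of the inside of $C$ from its outside in \eqref{split} is in line with the product formula for tails found by Armond and Dasbach \cite{ad2}.

\begin{proof}[Proof of Theorems \ref{thmalt} and \ref{thmad}]
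Let $N=n+1\ge2$. Applying Theorem \ref{step} to each state circle in turn gives $Z_n\equiv Z_{n+1}\pmod{q^N}$, and both series have constant term $1$ by \eqref{const}. Up to signed powers of $A$, both $\Delta_n$ and $\Delta_{n+1}$ are congruent to $1/(1-q)$ modulo $q^N$. So \eqref{defJ} and Lemma \ref{mainlemma} give
$$J_{L,N}\;\doteq_N\;(1-q)Z_n\;\doteq_N\;(1-q)Z_{n+1}\;\doteq_N\;J_{L,N+1}.$$
This proves Theorem \ref{thmad}. Applying it to an alternating link and to its mirror image proves Theorem \ref{thmalt}.
\end{proof}

\end{document}
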